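\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\UU}{\overline{\Upsilon}}
\newcommand{\PP}{\overline{\Phi}}

\title{The Maximum Number of Factorizations of a Polynomial over a Finite Field: Asymptotics and Extremal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two extremal quantities introduced by Berman and Roth are determined up to a factor $1+o(1)$: the largest number of divisors of a degree-$m$ polynomial over $\mathrm{GF}(q)$, and the largest number of factorizations of a polynomial into two factors of degrees at most $n$ and $n'$. The first was known up to a factor $4/3$. For the second, the leading term of the logarithm was known when $n=n'$; the formulas given here cover all $n$ and $n'$. In addition, for every $q$ and every $n=n'$ above an absolute constant, the polynomials that attain the second maximum are characterized exactly. In particular, their homogenizations have the largest number of divisors among all binary forms of degree $2n$.
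\end{abstract}

\section{Introduction}

Let $\F=\mathrm{GF}(q)$. All polynomials are monic; those of degree $n$ in $\F[x]$ form the set $\calM_n$, and those of degree at most $n$ form the set $\calP_n$. Write $\tau(s)$ for the number of divisors of $s$, and $\tau_{n,n'}(s)$ for the number of pairs in $\calP_n\times\calP_{n'}$ with product $s$, with $\tau_n=\tau_{n,n}$. Following Berman and Roth~\cite{BR}, put
\[
\Upsilon_m=\max_{s\in\calM_m}\tau(s),\qquad
\Upsilon_{n,n'}=\max_{s\in\calP_{n+n'}}\tau_{n,n'}(s).
\]
A polynomial that attains $\Upsilon_m$ is \emph{maximal}, and one that attains $\Upsilon_{n,n}$ is \emph{$n$-maximal}. The first quantity arises in the analysis of shortened cyclic codes, and $\Upsilon_{n,n}$ is the worst-case list size of a rank-metric code. Two problems are posed in~\cite{BR}.

\begin{problem}\label{prob:1}
Find $\Upsilon_m$ and describe the polynomials that attain it.
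\end{problem}

\begin{problem}\label{prob:2}
Do the same for $\Upsilon_{n,n}$.
\end{problem}

The main estimates of~\cite{BR} are
\begin{equation}\label{eq:BR}
\Upsilon_m=2^{(1+o(1))m/\log_q m},\qquad
\Upsilon_{n,n}=2^{(1+o(1))2n/\log_q n}.
\end{equation}
That paper also gives necessary conditions on the multiplicities in an extremal polynomial, and it leaves the case $n\ne n'$ aside. Afshar~\cite{Afshar} obtained a much sharper result on Problem~\ref{prob:1}. Adapting the superior highly composite numbers of Ramanujan~\cite{Ram}, he found $\Upsilon_m$ exactly for a sequence of degrees, and within a factor $4/3$ for all degrees. For Problem~\ref{prob:2} we know of no improvement on~\cite{BR}, apart from what follows from $\Upsilon_{n,n}\le\Upsilon_{2n}$.

Here we give asymptotic formulas for $\Upsilon_m$ and for $\Upsilon_{n,n'}$, with no restriction on the relative sizes of $n$ and $n'$. One consequence is that, for fixed $q$,
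\begin{equation}\label{eq:ratio}
\Upsilon_{n,n}\sim\frac{1}{e\ln 2}\sqrt{\frac{\log_q n}{\pi n}}\;\Upsilon_{2n}.
\end{equation}
We then give a necessary and sufficient condition for $n$-maximality, valid over all finite fields once $n$ is large.

Several of our tools come from the study of highly composite integers. The ``benefit'' of Section~\ref{sec:bounds}, and its combination with linear forms in logarithms, follow Nicolas~\cite{Nic}. Erd\H{o}s and Nicolas~\cite{EN} applied the central limit theorem to an integer analogue of Problem~\ref{prob:2}. Our treatment of $n\ne n'$ is a saddle-point argument in the spirit of~\cite{HT}. The exchange arguments in Sections~\ref{sec:max} and~\ref{sec:nmax} draw on standard ideas of integer programming~\cite{Gom,EW}.

We write $[a:b]$ for the set of integers between $a$ and $b$. Both $f\ll g$ and $g\gg f$ mean $f=O(g)$. Implied constants are absolute unless $q$ is declared fixed. Throughout, $\Lambda=\log_q m$.

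\section{Summary of results}\label{sec:results}

A \emph{prime} is an irreducible polynomial, and $\I(d)$ is the number of primes of degree $d$. As in~\cite{BR}, we adjoin one more prime $y$ of degree $1$ and identify $s\in\calP_m$ with the \emph{form} $y^{m-\deg s}s(x)$ of degree $m$; this amounts to homogenizing $s$. If $m=n+n'$, then $\tau_{n,n'}(s)$ counts the degree-$n$ divisors of this form. For a polynomial or a form $s=\prod_p p^{r_p}$ we write $d_p=\deg p$ and $\tau(s)=\prod_p(r_p+1)$. Let $\UU_m$ be the maximum of $\tau$ over forms of degree $m$; the forms that attain it are also called maximal.

\medskip
\emph{Asymptotics of $\Upsilon_m$ and $\Upsilon_{n,n'}$.}
For $z\in(0,1]$ define
\begin{equation}\label{eq:Phi}
\Phi_m(z)=\min_{\lambda>0}\Bigl\{\lambda m+\sum_{d\ge1}\I(d)\max_{r\ge0}\bigl(\ln(1+z^d+\dots+z^{rd})-\lambda rd\bigr)\Bigr\},
\end{equation}
and define $\PP_m(z)$ in the same way with $\I(1)$ replaced by $q+1$. A greedy rule evaluates these expressions (Section~\ref{sec:bounds}). Afshar's theorem gives $0\le\Phi_m(1)-\ln\Upsilon_m\le\ln(4/3)$. We show that the difference tends to $0$, and we determine its maximal order up to a factor $(\ln\Lambda)^{2+o(1)}$.

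\begin{theorem}\label{thm:ord}
For all $q$ and $m$,
\[
0\le\Phi_m(1)-\ln\Upsilon_m\ll\frac{\ln\ln(\Lambda+3)}{\Lambda+3}.
\]
The same bounds hold for $\PP_m(1)-\ln\UU_m$.
\end{theorem}

\begin{proposition}\label{prop:sharp}
For every $q$ there are infinitely many $m$ with $\Phi_m(1)-\ln\Upsilon_m\gg1/(\Lambda\ln^2\Lambda)$.
\end{proposition}

In the next theorem $\varrho$ is Dickman's function: it is continuous, equals $1$ on $[0,1]$, and satisfies $u\varrho'(u)=-\varrho(u-1)$ for $u>1$.

\begin{theorem}\label{thm:all}
Fix $q$. As $m=n+n'\to\infty$, uniformly over $1\le n\le n'$,
\[
\Upsilon_{n,n'}\sim
\begin{cases}
\displaystyle\sqrt{\frac{m}{2\pi nn'\Lambda}}\;\min_{0<z\le1}z^{-n}e^{\PP_m(z)}&\text{if }n\ge\Lambda^{4/3},\\[2.5ex]
\varrho(n/\Lambda)\cdot|\calP_n|&\text{if }n\le\Lambda^{4/3}.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:diag}
For fixed $q$ we have $\Upsilon_{n,n}\sim e^{\PP_{2n}(1)}/\sqrt{\pi n\log_q n}$, and~\eqref{eq:ratio} holds.
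\end{corollary}

\emph{Characterization of maximal polynomials.}
List the pairs $(p,r)$, $r\ge1$, by non-increasing $\ln(1+1/r)/d_p$. Start from $1$, multiply by $p$ for each pair in turn, and stop just before the degree exceeds $m$. We call the result the \emph{greedy} polynomial (or form); greedy polynomials are the semi-superior highly composite polynomials of~\cite{Afshar}.

\begin{proposition}\label{prop:prox}
There is $D=\Lambda+O(\ln\ln(\Lambda+3))$ with the following property. Up to permuting primes of equal degree, every maximal polynomial (or form) of degree $m$ arises from the greedy one by inserting or deleting at most $2D$ prime factors, each of degree at most $D$.
\end{proposition}

\emph{Characterization of $n$-maximal polynomials.}
For a form $s$ and $j\ge1$, let
\[
P_j(s)=\sum_p d_p^{2j}\bigl((r_p+1)^{2j}-1\bigr).
\]

\begin{theorem}\label{thm:exact}
There is an absolute constant $n_0$ such that the following holds for all $q$ and all $n\ge n_0$. A form $s$ of degree $2n$ is $n$-maximal if and only if $\tau(s)=\UU_{2n}$ and, subject to this, the sequence $(P_1(s),P_2(s),\dots)$ is lexicographically smallest. For such $s$,
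\[
\Upsilon_{n,n}=\UU_{2n}\sqrt{\frac{6}{\pi P_1(s)}}\,\Bigl(1+O\Bigl(\frac{1+\log_q n}{n}\Bigr)\Bigr).
\]
\end{theorem}

With Proposition~\ref{prop:prox}, this allows the degrees and multiplicities in an extremal polynomial to be computed, for either problem, in time polynomial in the logarithms of $q$ and of the degree (Remark~\ref{rem:alg}). We have not computed $n_0$, and we do not know whether the characterization holds for all $n$.

\section{Asymptotics of $\Upsilon_m$ and $\Upsilon_{n,n'}$}\label{sec:bounds}

The following set-up applies both to polynomials and to forms. Let $J(d)$ be the number of primes of degree $d$ in the setting at hand, so that $q^d/(2d)\le J(d)\le2q^d/d$. Fix $z\in(0,1]$, let $\Phi$ stand for $\Phi_m(z)$ or $\PP_m(z)$ accordingly, and let $G_s(z)=\sum_{f\mid s}z^{\deg f}$.

An \emph{item} is a pair $(p,r)$ with $r\ge1$. It has \emph{weight} (or degree) $d=d_p$, \emph{type} $(d,r)$, \emph{value}
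\[
v(d,r)=\ln\frac{1+z^d+\dots+z^{rd}}{1+z^d+\dots+z^{(r-1)d}}=\ln\Bigl(1+\frac1{S_r}\Bigr),\qquad S_r=z^{-d}+\dots+z^{-rd},
\]
and \emph{density} $v(d,r)/d$. Densities decrease strictly in $d$ and in $r$. We say that $s$ contains $(p,r)$ if $p^r\mid s$. The items of $s$ have total weight $\deg s$ and total value $\ln G_s(z)$.

A \emph{selection} takes a fraction $\omega_i\in[0,1]$ of each item $i$, with total weight $m$. Form a selection greedily, by non-increasing density, and let $\lambda$ be the last density used. Its value is $\lambda m+\sum_i\max(0,v_i-\lambda d_i)$. For any positive number in place of $\lambda$, this expression bounds the value of every selection, and it equals the expression in braces in~\eqref{eq:Phi}. So the largest value of a selection is $\Phi$, and $\lambda$ attains the minimum in~\eqref{eq:Phi}.

Items of density $\lambda$ are \emph{critical}. The \emph{cost} of an item is $|v_i-\lambda d_i|$. An item is \emph{misplaced} in $s$ if it has density below $\lambda$ and is contained in $s$, or has density above $\lambda$ and is not. The \emph{benefit} $\beta(s)$ is the total cost of the misplaced items. Then
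\begin{equation}\label{eq:benefit}
\ln G_s(z)=\Phi-\beta(s)\qquad\text{whenever }\deg s=m .
\end{equation}
Define the real number $L\ge1$ by $\ln(1+z^L)=\lambda L$. Thus $z^L\ln2\le\lambda L\le z^L$, and items of density at least $\lambda$ have weight at most $L$.

\begin{lemma}\label{lem:basic}
\textup{(a)} If $rd>2L$, or if $r\ge2$ and $d>3L/4$, then $v(d,r)\le0.97\lambda d$.

\textup{(b)} $q^{L-1}/2\le m\ll q^L$. In particular, $L=\Lambda+O(1)$.

\textup{(c)} If $\beta(s)=0$ and $d_p<L$, then $\beta(sp)\le3d_p^2/L^2$.
\end{lemma}

\begin{proof}
(a) In both cases $d(r+1)/2\ge L$ and $rd\ge3L/2$. By the AM--GM inequality, $S_r\ge rz^{-L}$. Hence $v(d,r)/d\le2z^L/(3L)\le2\lambda/(3\ln2)$.

(b) The greedy selection takes all primes of degree $\lceil L\rceil-1$, which gives the lower bound (trivial if $L=1$). By (a), $m\le2L\sum_{d\le L}J(d)\ll q^L$.

(c) Let $d=d_p$ and $r=r_p\ge1$, so that $v(d,r)\ge\lambda d\ge v(d,r+1)$. By concavity of the logarithm,
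\[
v(d,r+1)\ge v(d,r)S_r/S_{r+1}\ge\lambda d\,(z^d-1/S_{r+1}).
\]
Also $1/S_{r+1}\le2v(d,r+1)\le2\lambda d$. So the new item costs at most $\lambda d(1-z^d+2\lambda d)\le d^2(\lambda|\ln z|+2\lambda^2)$. Finally, $\lambda L\le1$ and $\lambda L^2|\ln z|\le z^L|\ln z^L|\le1$.
\end{proof}

\begin{lemma}\label{lem:char}
Let $c_p=z^{d_p}/(1+z^{d_p}+\dots+z^{r_pd_p})^2$. For real $\theta$,
\[
|G_s(ze^{i\theta})|\le G_s(z)\exp\Bigl(-\sum_{p\mid s}c_p(1-\cos d_p\theta)\Bigr).
\]
\end{lemma}

\begin{proof}
Every probability vector $(x_j)_{j\ge0}$ satisfies $|\sum_jx_je^{ijt}|^2\le1-2x_0x_1(1-\cos t)$. Apply this to the factor of $G_s$ that belongs to each prime.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ord}}

Take $z=1$, so that $\lambda=(\ln2)/L$, and put
\[
L_r=L\log_2(1+1/r).
\]
An item of type $(d,r)$ has value $\lambda L_r$ and cost $\lambda|d-L_r|$. By~\eqref{eq:benefit}, it suffices to find $s$ of degree $m$ with $\beta(s)\ll\lambda\ln\ln(L+2)$.

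The greedy polynomial (or form) has benefit $0$ and degree $m-j$, where $0\le j<L=L_1$. While $j\ge1$, let $r\ge2$ be least with $L_r<j$. Multiply by a prime of degree $d=\lfloor L_r\rfloor+1\le j$, and replace $j$ by $j'=j-d$.

Since $j'<L_{r-1}-L_r<L_r<d$, the degrees used are distinct. So the chosen prime had multiplicity less than $r$, and the new item has value at least $\lambda L_r\ge\lambda(d-1)$. Each step therefore costs at most $\lambda$. Moreover, $\lambda j'<\ln(r^2/(r^2-1))$ and $\lambda j>1/(r+1)$, whence
\[
3\lambda j'<\min\{0.87,(3\lambda j)^2\}.
\]
Thus $j=0$ after $O(\ln\ln(L+2))$ steps.\qed

\subsection{Proof of Theorem~\ref{thm:all} and Corollary~\ref{cor:diag}}

In this subsection $q$ is fixed, $m\to\infty$, and we work with forms.

\begin{proof}[Proof of Theorem~\ref{thm:all} for $n\ge\Lambda^{4/3}$]
\emph{The saddle point.}
For an item of type $(d,r)$ let
\begin{equation}\label{eq:mu}
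\mu=z\frac{\partial v}{\partial z}=\frac{\sum_{j=1}^r jd\,z^{-jd}}{S_r(S_r+1)},\qquad\text{so that}\qquad 0\le\mu\le\frac{rd}{S_r+1}\le\min\{d,\ rd\,v\}.
\end{equation}
Put $\mu(\omega)=\sum_i\omega_i\mu_i$. By Lemma~\ref{lem:basic}, the optimal selections for all $z$ are supported on one finite set of items. Hence $\PP_m(z)-n\ln z$ is a maximum of finitely many smooth functions. It tends to infinity as $z\to0$. Fix $z$ at a minimum, and write $\Phi=\PP_m(z)$.

The left derivative at $z$ shows that some optimal selection has $\mu(\omega)\le n$. If $z<1$, the right derivative gives one with $\mu(\omega)\ge n$; if $z=1$, then always $\mu(\omega)=m/2\ge n$. So the polytope of optimal selections with $\mu(\omega)=n$ is nonempty. Let $\omega$ be a vertex. Its coordinates at critical items are subject to just two equations, so at most two coordinates are fractional.

\emph{The dominant items.}
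Let $W=\max(1,qz)^L$. Since $v(d,r)\le z^d/r$, for $\kappa\le1$ the items with $d\le\kappa L$ and $rd\le2L$ have total value $O(W^\kappa\ln^2L)$. By~\eqref{eq:mu}, $\Phi\ge n/(2L)\gg n^{1/4}$. Taking $\kappa=1$, we get $W\ge n^{1/5}\ge L^{1/4}$. Each degree $d$ with $L-1-L/\ln W\le d<L$ contributes $\gg W/L$ to $\Phi$, so $\Phi\gg W/\ln W$.

Let $\varepsilon=(\ln L)^{-1/2}$. Call an item \emph{low} if $d\le(1-\varepsilon)L$ and $rd\le2L$, \emph{central} if $r=1$ and $|d-L|<\varepsilon L$, and \emph{high} otherwise. The low items have total value $O(W^{1-\varepsilon}\ln^2L)=o(\Phi)$ and total weight $o(m)$. By Lemma~\ref{lem:basic}(a) and the definition of $L$, a high item has $\lambda d-v\ge\varepsilon v$.

Let $\alpha_d=z^d/(1+z^d)$. A central item has $\alpha_d=\alpha_L+O(\varepsilon)$, $v=-\ln(1-\alpha_d)$ and $\mu=d\alpha_d$. With $h=-\alpha_L/\ln(1-\alpha_L)\in[1/2,1]$ we get, uniformly over central items,
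\[
\mu\sim hLv,\qquad d^2\alpha_d(1-\alpha_d)\sim h(1-\alpha_L)L^2v .
\]
Summing $\mu$ over $\omega$, and using~\eqref{eq:mu} for the low items, gives $n\sim hL\Phi$ and $n=\alpha_Lm+o(m)$. Therefore
\[
V:=nn'\Lambda/m\sim h(1-\alpha_L)L^2\Phi,\qquad L=o(\sqrt V),\qquad\sqrt V=o(n).
\]
Now let $\deg s=m$ and $\beta(s)\le\ln n$. The high items of $s$ have value at most $\beta(s)/\varepsilon=o(\Phi)$, so its central items have value $(1+o(1))\Phi$. Hence
\begin{equation}\label{eq:var}
\sum_{\text{central items of }s}d^2\alpha_d(1-\alpha_d)\sim V .
\end{equation}

\emph{Upper bound.}
Let $\phi(\theta)=e^{-in\theta}G_s(ze^{i\theta})/G_s(z)$. Then
\begin{equation}\label{eq:cauchy}
\tau_{n,n'}(s)=z^{-n}e^{\Phi-\beta(s)}\frac1{2\pi}\int_{-\pi}^{\pi}\phi(\theta)\,d\theta .
\end{equation}
As $|\phi|\le1$ and $\sqrt V=o(n)$, we may assume that $\beta(s)\le\ln n$. For a prime $p\mid s$ of degree $d$, Lemma~\ref{lem:char} has
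\[
c_p=\alpha_d(1-\alpha_d)\exp\Bigl(-2\sum_{r=2}^{r_p}v(d,r)\Bigr)\ge\alpha_d(1-\alpha_d)-\sum_{r=2}^{r_p}v(d,r).
\]
By Lemma~\ref{lem:basic}(a), the subtracted terms with $d>3L/4$ add up to $O(\ln n)=o(\Phi)$. So~\eqref{eq:var} gives
\begin{equation}\label{eq:major}
|\phi(\theta)|\le\exp\bigl(-(1+o(1))(1-L^2\theta^2/10)V\theta^2/2\bigr)\qquad(|\theta|\le1/L).
\end{equation}
For $1/L\le|\theta|\le\pi$ we use the degrees $d\in[0.8L,0.9L]$. A prime of such a degree that does not divide $s$ costs at least $v(d,1)/10\ge\alpha_d/10$. Also $J(d)\alpha_d(1-\alpha_d)\gg W^{0.8}/L$, and $\sum_d(1-\cos d\theta)\gg L$ by summing a geometric series. Hence
\begin{equation}\label{eq:minor}
-\ln|\phi(\theta)|\gg W^{0.8}-O(\ln n)\gg n^{0.16}\qquad(1/L\le|\theta|\le\pi).
\end{equation}
Substituting $\theta=t/\sqrt V$, we obtain $\tau_{n,n'}(s)\le(1+o(1))z^{-n}e^\Phi/\sqrt{2\pi V}$.

\emph{Lower bound.}
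The items with $\omega_i=1$ make up a form of benefit $0$ and degree $m-j$, where $0\le j\le2L$. Multiply it by distinct primes of total degree $j$, all of degree $\lceil\sqrt L\rceil$ except possibly one of smaller degree. By Lemma~\ref{lem:basic}(c), the resulting form $s$ has $\beta(s)\ll L^{-1/2}$.

Choose $f\mid s$ with probability $z^{\deg f}/G_s(z)$. Then $\phi$ is the characteristic function of $\deg f-n$. The variable $\deg f$ is a sum of independent terms in $[0,3L]$, one for each prime, and its mean is the sum of $\mu$ over the items of $s$, which is $n+O(L)$. The primes of central items have multiplicity $1$ and contribute~\eqref{eq:var} to the variance. The other primes contribute at most $3L$ times their mean, which is $o(L^2\Phi)$ by~\eqref{eq:mu}. Since $L=o(\sqrt V)$, the central limit theorem gives $\phi(t/\sqrt V)\to e^{-t^2/2}$. By \eqref{eq:cauchy}--\eqref{eq:minor} and dominated convergence, $\tau_{n,n'}(s)\sim z^{-n}e^\Phi/\sqrt{2\pi V}$.
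\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all} for $n\le\Lambda^{4/3}$]
Call a polynomial or form \emph{$k$-smooth} if its prime factors have degree at most $k$. Manstavi\v{c}ius~\cite{Man} (see also~\cite{Gor}) proved that, for $\sqrt{N\ln N}\le k\le N$, the proportion of $k$-smooth polynomials in $\calM_N$ is $\varrho(u)(1+O(u\ln(u+1)/k))$, where $u=N/k$. For $k\ge N$ this is trivial. We also use the standard bound $|\varrho'(u)|/\varrho(u)\ll\ln(u+2)$~\cite[Ch.~III.5]{Ten}.

Let $k_\pm=\lfloor\Lambda\pm\sqrt\Lambda\rfloor$. The last bound gives $q^{-\sqrt\Lambda}=o(\varrho(n/\Lambda))$. It also gives $\varrho(N/k_\pm)\sim\varrho(n/\Lambda)$ for $0\le n-N\le\sqrt\Lambda$, since the arguments differ by $O(\Lambda^{-1/6})$. Summing over $N\le n$, we see that there are $(1+o(1))\varrho(n/\Lambda)|\calP_n|$ forms of degree $n$ that are $k_\pm$-smooth, for either sign.

All the $k_-$-smooth ones divide $\prod_{d_p\le k_-}p^{\lfloor n/d_p\rfloor}$, whose degree is at most $4nq^{k_-}\le m$. This proves the lower bound. Conversely, a form of degree $m$ has at most $m$ prime factors of degree above $k_+$, and each divides at most $q^{-k_+-1}|\calP_n|$ forms of degree $n$. So at most $q^{-\sqrt\Lambda}|\calP_n|$ of its degree-$n$ divisors fail to be $k_+$-smooth.
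\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diag}]
Let $m=2n$. Pairing complementary divisors gives $G_s(z)\ge z^{(\deg s)/2}G_s(1)$. The greedy selection for $z=1$ is a convex combination of two forms, so $\PP_m(z)\ge\PP_m(1)+n\ln z$. The minimum in Theorem~\ref{thm:all} is thus attained at $z=1$, which proves the first claim.

The prime $y$ adds $\max_r(\ln(r+1)-\lambda r)=\ln(1/\lambda)-1+O(\lambda)$ to the expression in~\eqref{eq:Phi}. With or without $y$, the minimum is attained at some $\lambda\sim(\ln2)/\Lambda$. Hence $e^{\PP_m(1)-\Phi_m(1)}\sim\Lambda/(e\ln2)$, and Theorem~\ref{thm:ord} yields~\eqref{eq:ratio}.
\end{proof}

\section{Characterization of maximal polynomials}\label{sec:max}

From now on $z=1$. No fraction $(r+1)/r$ is a perfect power of a rational number, so
\begin{equation}\label{eq:indep}
\ln(1+1/r)/\ln(1+1/r')\notin\mathbb{Q}\qquad(r\ne r').
\end{equation}
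In particular, as observed in~\cite{Afshar}, distinct types have distinct densities. So only one type is critical.

Call $s$ of degree $m$ \emph{nearly maximal} if $\ln\tau(s)$ is within $\lambda$ of its maximum. By Theorem~\ref{thm:ord}, there is $B$ with $1\le B\ll\ln\ln(L+2)$ such that every nearly maximal $s$ satisfies
\begin{equation}\label{eq:B}
\sum_{\text{items misplaced in }s}|d-L_r|\le B .
\end{equation}
Let $D=\lfloor L+B\rfloor$, and let $\calD\subseteq[1:D]$ be the set of degrees that lie within $B$ of some $L_r$. It contains the degree of every item that is critical or is misplaced in a nearly maximal $s$. Treating $r\le\sqrt L$ and $r>\sqrt L$ separately gives $|\calD|\ll B\sqrt L$.

By~\eqref{eq:B} and Lemma~\ref{lem:basic}(a), a nearly maximal $s$ has no prime factor of degree above $D$, and $r_pd_p\le2L+34B$. Hence there is $R\ll L$ with
\begin{equation}\label{eq:R}
d_p(r_p+1)\le R\qquad(d_p\le D).
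\end{equation}

Call $s$ \emph{balanced} if the multiplicities of primes of equal degree differ by at most $1$. If two such multiplicities satisfy $r_p\ge r_{p'}+2$, then replacing $s$ by $sp'/p$ multiplies $\tau$ by at least $1+(r_p+1)^{-2}$. Thus maximal polynomials and forms are balanced.

Order the primes of each degree $d$, and order the items of degree $d$ first by $r$ and then by the prime. After permuting primes, a balanced $s$ consists of the first $\nu_d$ items of each degree $d$. We identify $s$ with the vector $\nu=(\nu_d)$, whose weight is $\sum_dd\nu_d$. Then
\[
\ln\tau(s)=F(\nu):=\sum_df_d(\nu_d),\qquad f_d(k)=\sum_{i=1}^k\ln\Bigl(1+\frac1{\lceil i/J(d)\rceil}\Bigr).
\]
Each $f_d$ is concave, and is linear between consecutive multiples of $J(d)$.

We use the following well-known fact.

\begin{lemma}\label{lem:zero}
Suppose that a sequence of nonzero integers in $[-D:D]$ has sum $0$, and that no nonempty proper subsequence has sum $0$. Then it has at most $2D$ terms.
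\end{lemma}

\begin{proof}
Reorder it so that the next term is positive exactly when the current partial sum is at most $0$. The nonempty partial sums are distinct and lie in $[1-D:D]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prox}]
Let $\nu$ be maximal, and let $\nu^0$ be greedy, of weight $m-j$ with $0\le j<L$. In passing from $\nu^0$ to $\nu$ we add items of density at most $\lambda$ and remove items of density at least $\lambda$. All have degree in $\calD$, and no degree is both added and removed.

Suppose that a nonempty set of added items had the same weight as a set of removed items. These items are not all critical, so undoing these changes would increase $F$, which is impossible. Hence Lemma~\ref{lem:zero} applies to the sequence of signed weights, with $-j$ appended if $j>0$.
\end{proof}

\section{Characterization of $n$-maximal polynomials}\label{sec:nmax}

A local limit estimate will show that an $n$-maximal form has at least $(1-n^{-1+o(1)})\UU_{2n}$ divisors. To conclude that it is maximal, we need a gap between the two largest values of $\tau$.

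\begin{proposition}\label{prop:gap}
For all $q$ and all $m$ above an absolute constant, every non-maximal form $s$ of degree $m$ satisfies
\[
\ln\UU_m-\ln\tau(s)\ge e^{\sqrt{\ln m}}/m .
\]
\end{proposition}

We first deduce Theorem~\ref{thm:exact}, and prove the proposition in Section~\ref{sec:gap}. Both arguments use linear forms in logarithms. The \emph{height} $h(\alpha)$ of a reduced fraction $\alpha=a/b>0$ is $\ln\max(a,b)$.

\begin{theorem}[Waldschmidt {\cite[Theorem 9.1]{Wal}}]\label{thm:W}
Let $\alpha_1,\dots,\alpha_t$ be positive rationals and $b_1,\dots,b_t$ integers with $\Gamma=\sum_ib_i\ln\alpha_i\ne0$. Let $E\ge e$, $A_i\ge\max\{h(\alpha_i),E|\ln\alpha_i|,\ln E\}$ and $Y\ge\max_i\{E,|b_i|,A_i\}$. Then, with $C_t$ depending only on $t$,
\[
-\ln|\Gamma|\le C_t\ln Y\prod_{i=1}^t\frac{A_i}{\ln E}.
\]
\end{theorem}

This is the cited theorem over $\mathbb{Q}$, with its parameter $E^*$ equal to $E$. There the logarithms are assumed linearly independent over $\mathbb{Q}$. In general, pass to a maximal independent subset. By Cramer's rule applied to the prime factorizations of the $\alpha_i$, some nonzero integer multiple of $\Gamma$ is an integer combination of this subset, with multiplier and coefficients of size $Y^{O_t(1)}$. Unless stated otherwise, we take $E=e$.

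\subsection{Proof of Theorem~\ref{thm:exact}}

Let $m=2n$ be large. All estimates are uniform in $q$; note that $L\ll\ln m$. We write $Z$ for a quantity $\exp(O((\ln\ln m)^3))$ that may change from line to line. Call a form $s$ of degree $m$ \emph{good} if $\beta(s)\le\ln m$. Maximal forms are good.

\emph{Good forms are close to each other.}
Let $(d^*,r^*)$ be the critical type. A non-critical item with $rd\le2L$ costs
\[
|d^*\ln(1+1/r)-d\ln(1+1/r^*)|/d^*\ge d/Z,
\]
by~\eqref{eq:indep} and Theorem~\ref{thm:W}. If $rd>2L$, the same bound follows from Lemma~\ref{lem:basic}(a). So the misplaced items of a good form $s$ weigh at most $Z$ in total, and $R_s:=\max_{p\mid s}d_p(r_p+1)\le Z$. Comparing degrees, we see that the numbers of critical items in two good forms differ by at most $Z$.

An item contributes $(d(r+1))^{2j}-(dr)^{2j}$ to $P_j$. Hence, for good $s$ and $s'$, there are integers $b_k$ such that
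\begin{equation}\label{eq:Pdiff}
P_j(s')-P_j(s)=\sum_{k\le\max(R_s,R_{s'})}b_kk^{2j}\quad\text{for all }j,\qquad\sum_k|b_k|\le Z .
\end{equation}

\emph{A local limit estimate.}
For good $s$, let $\phi_s(\theta)=e^{-in\theta}G_s(e^{i\theta})/\tau(s)$, so that $\tau_n(s)=\frac{\tau(s)}{2\pi}\int_{-\pi}^{\pi}\phi_s$. Let $\theta_0=m^{-2/5}$. We claim that
\begin{equation}\label{eq:tail}
|\phi_s(\theta)|\le\exp(-m^{1/6})\qquad(\theta_0\le|\theta|\le\pi).
\end{equation}
In Lemma~\ref{lem:char} we have $c_p\ge R_s^{-2}$, and $s$ has at least $m/R_s$ distinct prime factors. This proves~\eqref{eq:tail} for $|\theta|\le1/R_s$. For larger $|\theta|$, note that
\[
(1-\cos d\theta)+(1-\cos(d-1)\theta)\ge(1-\cos\theta)/2\ge1/Z .
\]
So it suffices that $s$ have $\gg m^{1/3}$ distinct prime factors of degree $1$, or of each of two consecutive degrees. All but $Z$ primes of degree below $L$ divide $s$, and $m\ll q^L$. If $L>3$, use the degrees $\lceil L\rceil-1$ and $\lceil L\rceil-2$. If $1<L\le3$, use degree $1$. If $L=1$, all but $Z$ prime factors of $s$ are linear. This proves~\eqref{eq:tail}.

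For $|\theta|\le\theta_0$, the product formula for the sine gives
\begin{equation}\label{eq:series}
\phi_s(\theta)=\prod_{p\mid s}\frac{\sin((r_p+1)d_p\theta/2)}{(r_p+1)\sin(d_p\theta/2)}
=\exp\Bigl(-\sum_{j\ge1}\gamma_jP_j(s)\theta^{2j}\Bigr),\qquad\gamma_j=\frac{\zeta(2j)}{j(2\pi)^{2j}} .
\end{equation}
Here $\gamma_1=1/24$, $m\le P_1\le Zm$ and $0\le P_j\le2R_s^{2j-2}P_1$. Thus $\phi_s(\theta)=e^{-P_1\theta^2/24}(1+O(R_s^2P_1\theta^4))$, and integration yields
\begin{equation}\label{eq:llt}
\tau_n(s)=\tau(s)\sqrt{\frac6{\pi P_1(s)}}\,\Bigl(1+O\Bigl(\frac{R_s^2}{P_1(s)}\Bigr)\Bigr).
\end{equation}

\emph{$n$-maximal forms are maximal.}
Let $s$ be $n$-maximal and $s^*$ maximal. By~\eqref{eq:llt}, $\tau(s)\ge\tau_n(s)\ge\tau_n(s^*)\ge\UU_m/(Z\sqrt m)$, so $s$ is good. By~\eqref{eq:Pdiff}, $|P_1(s)-P_1(s^*)|\le Z$. Applying~\eqref{eq:llt} to both forms gives $\ln\UU_m-\ln\tau(s)\le Z/m$. By Proposition~\ref{prop:gap}, $s$ is maximal.

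For all but $Z$ primes $p$, the item $(p,r_p+1)$ is not misplaced in $s$, and then $d_p(r_p+2)\ge1/\lambda$. Hence $P_1(s)=\sum_pd_pr_p\cdot d_p(r_p+2)\gg mL$. As $R_s\le R\ll L$, the stated formula for $\Upsilon_{n,n}$ follows from~\eqref{eq:llt}.

\emph{Comparison of maximal forms.}
Let $s$ and $s'$ be maximal. If $P_j(s)=P_j(s')$ for all $j$, then $G_s=G_{s'}$ by~\eqref{eq:series}. Otherwise let $j$ be the first index at which they differ, say with $P_j(s)<P_j(s')$. It remains to show that $\tau_n(s)>\tau_n(s')$.

Both forms are balanced, and they agree at all degrees outside $\calD$. So at most $5|\calD|$ of the $b_k$ in~\eqref{eq:Pdiff} are nonzero. Since Vandermonde matrices are nonsingular, $j\le5|\calD|\ll B\sqrt L$. Hence $R^{2j+2}=m^{o(1)}$, and for $|\theta|\le\theta_0$,
\[
\ln\phi_s(\theta)-\ln\phi_{s'}(\theta)\ge\gamma_j\theta^{2j}\bigl(1-ZR^{2j+2}\theta_0^2\bigr)\ge\gamma_j\theta^{2j}/2 .
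\]
So $\phi_s\ge\phi_{s'}$ on $[-\theta_0,\theta_0]$. The interval $[1/m,2/m]$ alone contributes at least $\exp(-O(\ln^2m))$ to $\int(\phi_s-\phi_{s'})$. By~\eqref{eq:tail}, this outweighs the range $|\theta|\ge\theta_0$.\qed

\begin{remark}\label{rem:alg}
On maximal forms, the order in Theorem~\ref{thm:exact} is decided by the $P_j$ with $j\le5|\calD|$. These quantities and $\ln\tau$ are sums over the degrees. By Proposition~\ref{prop:prox}, an optimal vector $\nu$ can therefore be found by dynamic programming over $d\le D$. The state is the weight accumulated relative to the greedy vector, an integer in $[-2D^2:2D^2]$. Storing $\tau$ as a ratio to its greedy value keeps all numbers of length polynomial in $\ln(qm)$.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:gap}}\label{sec:gap}

Let $F^*=\ln\UU_m$, and let $\eta$ be the least positive value of $F^*-\ln\tau(s)$ over forms of degree $m$. Suppose that $\eta<e^{\sqrt{\ln m}}/m$ along a sequence of pairs $(q,m)$ with $m\to\infty$. We pass to subsequences freely.

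The plan is to write $\eta$ as the logarithm of a rational number. Either all but a small part of its height comes from boundedly many degrees, and Theorem~\ref{thm:W} applies, or its height is slightly less than $\ln m$, and a trivial bound suffices.

\medskip
\emph{Step 1: A closest pair.}
Since $\eta=o(L^{-2})$, a form with $\ln\tau\ge F^*-\eta$ is nearly maximal and, by~\eqref{eq:R}, balanced. Choose vectors $\nu,\nu'$ of weight $m$ with $\{F(\nu),F(\nu')\}=\{F^*,F^*-\eta\}$ such that $g=\nu'-\nu$ has the least possible $\|g\|_1$ and, subject to this, the largest $\|g\|_2$. The items added or removed in passing from $\nu$ to $\nu'$ are called \emph{moved}. Each is critical or is misplaced in one of the two forms. By~\eqref{eq:B},
\begin{equation}\label{eq:moved}
\sum_{\text{moved items}}|d-L_r|\le2B .
\end{equation}

The vector $g$ is \emph{primitive}: no nonempty proper subset of the moved items has equal added and removed weight. Indeed, otherwise $g=g'+g''$, where $g'$ and $g''$ are nonzero, have weight $0$, and agree in sign with $g$. By concavity, $F(\nu+g')+F(\nu+g'')\ge2F^*-\eta$. So $F(\nu+g')\in\{F^*,F^*-\eta\}$, and $\nu+g'$ forms a closer pair with $\nu$ or with $\nu'$. Lemma~\ref{lem:zero} now gives $\|g\|_1\le2D$.

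Exactly $k_d=\min(|g_d|,J(d))$ primes of degree $d$ change their multiplicity. So $\exp(f_d(\nu'_d)-f_d(\nu_d))$ is a product of $k_d$ fractions $(r'_p+1)/(r_p+1)$, of which at most three are distinct. By~\eqref{eq:R}, its height is at most
\[
H_d=k_d\ln(R/d).
\]
A positive rational $\alpha\ne1$ has $|\ln\alpha|\ge e^{-h(\alpha)}$. Therefore
\begin{equation}\label{eq:liouville}
-\ln\eta\le\sum_dH_d .
\end{equation}
As $\eta\to0$, this forces $L\to\infty$. Put $\ell=\ln L$. Lemma~\ref{lem:basic}(b) gives $\ln m\ge(L-2)\ln q$, so our assumption implies
\begin{equation}\label{eq:target}
-\ln\eta>(1-1/\ell)L\ln q .
\end{equation}
We shall contradict~\eqref{eq:target}.

\medskip
\emph{Step 2: Few large degrees move much.}
Call a degree $d$ \emph{small} if $J(d)\le3L$; then $d\le2\ell$. Let $K=L^{1/4}$, and call $d$ \emph{exceptional} if it is not small and $|g_d|>2K$. We claim that there are at most ten exceptional degrees.

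For such a degree, $2K<|g_d|<J(d)-2K$. So $\nu_d$ or $\nu'_d$ is farther than $K$ from all multiples of $J(d)$. Suppose that this happens at six degrees for the same vector, say $\nu'$. Since $K^6>6KD+1$, the pigeonhole principle gives a nonzero integer vector $u$ of weight $0$, supported on these degrees, with $|u_d|\le K$. Then $F(\nu'\pm u)=F(\nu')\pm\Gamma$, where $\Gamma=\sum_du_d\ln(1+1/r_d)$ for some $r_d\le R$.

Neither value exceeds $F^*$, so $|\Gamma|\le\eta$. If $\Gamma\ne0$, Theorem~\ref{thm:W} gives $-\ln|\Gamma|\ll\ell^7$, contrary to~\eqref{eq:target}. So $\Gamma=0$. But the norms $\|g\pm u\|_1$ average to $\|g\|_1$, and one of $\|g\pm u\|_2$ exceeds $\|g\|_2$. This contradicts the choice of $g$ and proves the claim.

The degrees that are neither small nor exceptional satisfy
\begin{equation}\label{eq:rest}
\sum|g_d|\le2K|\calD|\le L^{0.8}.
\end{equation}
Let $T=L\ell^{-40}$, and call $d$ \emph{heavy} if $k_d\ge T$. Heavy degrees are small or exceptional, so there are $O(\ell)$ of them. Moreover,
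\begin{equation}\label{eq:light}
\sum_{d\text{ not heavy}}H_d\ll T\ell^2 .
\end{equation}
Suppose that no small degree is heavy. Then $\eta$ is a linear form, with coefficients $O(L)$, in the logarithms of at most $30$ rationals of height $O(\ell)$ and one of height $O(T\ell^2)$. Theorem~\ref{thm:W} gives $-\ln\eta\ll T\ell^{33}=o(L)$, contrary to~\eqref{eq:target}. So there is a small heavy degree $d_0$. Interchanging $\nu$ and $\nu'$ if necessary, we assume that $g_{d_0}\ge T$.

\medskip
\emph{Step 3: Every heavy degree has $g_d>0$ and $d\le\ell^{42}$.}
Let $M$ be the total added weight, which equals the total removed weight. We first show that $M<T^2$.

Suppose not. By~\eqref{eq:rest}, the non-exceptional degrees contribute $o(T^2)$ to either side. So there are exceptional degrees $d,d'$ with $dg_d\ge T^2/11$ and $-d'g_{d'}\ge T^2/11$. Each of $d,d',g_d,|g_{d'}|$ is then at least $L\ell^{-81}$. Let $Q=\lfloor L\ell^{-200}\rfloor$, and let $b_1/a_1<d/d'\le b_2/a_2$ be consecutive among the reduced fractions with denominator at most $Q$. Put $c_1=a_1d-b_1d'>0$ and $c_2=b_2d'-a_2d\ge0$. The basic properties of Farey fractions give
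\[
a_1+a_2>Q,\qquad a_2c_1+a_1c_2=d'.
\]
Now $(a_2d_0)d+c_2d_0=(b_2d_0)d'$, and both $a_2d_0$ and $b_2d_0$ are $O(L\ell^{-118})$. By primitivity, $c_2>T$. Hence $a_1<D/T$, $a_2\ge Q/2$ and $c_1\le2D/Q$. So $a_1,b_1,c_1\le\ell^{O(1)}$.

By~\eqref{eq:moved}, there are $r,r'$ with $|d-L_r|<1/2$ and $|d'-L_{r'}|<1/2$. Then $r,r'\le\ell^{O(1)}$, and $r\ne r'$ because $d\ne d'$. Using~\eqref{eq:indep}, we get
\[
0<|a_1\ln(1+1/r)-b_1\ln(1+1/r')|\le\lambda(c_1+a_1+b_1)\le\ell^{O(1)}e^{-\ell}.
\]
But Theorem~\ref{thm:W} bounds this linear form from below by $\exp(-O(\ln^3\ell))$. This contradiction shows that $M<T^2$.

It follows that every heavy degree $d$ is less than $T$. If $g_d<0$, then $d$ added items of degree $d_0$ and $d_0$ removed items of degree $d$ violate primitivity. So $g_d>0$.

Suppose that $d>\ell^{42}$. Then $M>L\ell^2$, so more than $d_0$ items are removed. Among any $d_0$ of them, some nonempty subset has weight $kd_0$ for an integer $k\le D$. Write $k=ad+c$ with $0\le c<d<T$; note that $ad_0<T$. This subset, together with $ad_0$ added items of degree $d$ and $c$ of degree $d_0$, violates primitivity.

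\medskip
\emph{Step 4: There are many heavy degrees.}
By Step 3 and~\eqref{eq:moved}, a moved item of heavy degree has value at most $\ell^{O(1)}/L$. Each prime of heavy degree has at most $\lceil2D/T\rceil$ moved items. So the fractions $(r'_p+1)/(r_p+1)$ at heavy degrees have logarithms at most $\ell^{O(1)}/L$. This lets us take $E=\sqrt L$ in Theorem~\ref{thm:W}, with $A_i\ll\ln E$ for these fractions.

Set aside a bounded number of heavy degrees, and suppose that the remaining degrees have $\sum H_d\le H$, where $T\le H\le L^2$. Merge their fractions into one rational number. Its logarithm has absolute value at most $\eta+\ell^{O(1)}$, so we may take $A_i=H$ for it. Theorem~\ref{thm:W} gives
\begin{equation}\label{eq:close}
-\ln\eta\ll H,
\end{equation}
with a constant that depends only on the number of degrees set aside.

By~\eqref{eq:target}, \eqref{eq:light} and~\eqref{eq:close}, the number of heavy degrees tends to infinity. All but ten of them satisfy $T\le J(d)\le3L$, and hence $d\ln q=\ell+O(\ln\ell)$. So the greatest common divisor $w$ of the heavy degrees satisfies
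\begin{equation}\label{eq:w}
w\ln q=o(\ln\ell).
\end{equation}
In particular $\ln q=o(\ln\ell)$, and the degree $1$ is not heavy. Every heavy degree has
\begin{equation}\label{eq:dlow}
d\ln q\ge\ell-41\ln\ell,\qquad\ln d\ge(1-o(1))\ln\ell .
\end{equation}

\medskip
\emph{Step 5: An exchange argument.}
Call a type \emph{main} if its degree is heavy and at least $T/2$ moved items have that type. These items are also called main; all of them are added. The moved items of a given degree occupy consecutive types and exhaust all of these but the first and the last. So each heavy degree has a main type, and has at most $T$ moved items that are not main.

Let $U$ be the total weight of the main items, and let $U_1$ be the largest contribution of a single type to $U$. We claim that
\begin{equation}\label{eq:X}
X:=\min\{U-D,\ U-U_1,\ L/4\}\le o(L\ln\ell/\ell).
\end{equation}
In proving this we may assume that $X\ge L/\ell$.

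First we separate the densities. By~\eqref{eq:moved}, a main type has $|d-L_r|=o(1)$, so the integer $N=d(2r+1)$ is of order $L$. The density of the type is
\[
\frac1d\ln\frac{N+d}{N-d}=\frac2N\Bigl(1+\frac{d^2}{3N^2}+\frac{d^4}{5N^4}+\cdots\Bigr).
\]
Main types with different $N$ have densities differing by $\gg L^{-2}$. Those with the same $N$ and degrees $d\ne d'$ have densities differing by $\gg|d^2-d'^2|/L^3$. By~\eqref{eq:dlow}, in both cases the difference is $\gg w\ell/(L^3\ln q)$.

Lay out the main items along $[0,U]$ by non-increasing density, each as an interval whose length is its weight. Let $\sigma(t)$ be the density at $t$. Since $M\ge U>D$, there is a set $\calN$ of removed items of total weight $b\in[D/2,D]$. Put
\[
\Delta=\int_0^b\sigma-\int_{U-b}^U\sigma=\int_0^{\min(b,U-b)}\bigl(\sigma(t)-\sigma(U-t)\bigr)\,dt .
\]
The last integrand is nonnegative, and $\min(b,U-b)\ge X$. For $t<X/2$, the points $t$ and $U-t$ are more than $U_1$ apart, so they belong to different types. For $t<T/2$, they belong to the first and the last type. Hence
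\begin{equation}\label{eq:Delta}
\Delta\gg\frac{Xw\ell}{L^3\ln q},\qquad\Delta\ge\frac T2\bigl(\sigma(0)-\sigma(U)\bigr).
\end{equation}

Let $j$ be an integer with $|j|\le w$ and $w\mid b+j$; we choose its sign below. There are sets $\calA,\calA'$ of main items, each of weight exactly $b+j$, that differ from $[0,b]$ and $[U-b,U]$, respectively, in measure at most $\ell^{O(1)}$. To see this, let $d_+\le\ell^{42}$ be the largest heavy degree, and reserve $2d_+^2$ main items of each heavy degree. Take unreserved items from the appropriate end until the missing weight lies in $[d_+^2,d_+^2+d_+)$. Every multiple of $w$ that is at least $d_+^2$ is a sum of heavy degrees, by the elementary bound in the Frobenius coin problem. So the reserve supplies the rest. Writing $v(\cdot)$ for total value, we get from~\eqref{eq:Delta} that
\[
v(\calA)-v(\calA')\ge\Delta-\ell^{O(1)}\bigl(\sigma(0)-\sigma(U)\bigr)\ge\Delta/2 .
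\]

Add $\calA$ to the items of $\nu$ and remove $\calN$. Likewise, remove $\calA'$ from the items of $\nu'$ and add $\calN$. Let $s_1$ and $s_2$ be the balanced forms that have the same numbers of items of each degree as these two sets. They have degrees $m+j$ and $m-j$. As $f_d(k)$ is the largest total value of $k$ items of degree $d$,
\[
\ln\tau(s_1)+\ln\tau(s_2)\ge2F^*-\eta+\Delta/2 .
\]

Let $a-1$ and $a'-1$ be the multiplicities of $y$ in $s_1$ and $s_2$. They do not depend on $j$, and they lie between the multiplicities of $y$ in $\nu$ and $\nu'$. The latter are $\gg L$ by~\eqref{eq:B}, since $L_r\ge2$ for $r\le L/2$. Choose the sign of $j$ so that $j(a-a')\ge0$. The forms $s_1y^{-j}$ and $s_2y^j$ both have degree $m$, and passing to them multiplies $\tau(s_1)\tau(s_2)$ by
\[
\frac{(a-j)(a'+j)}{aa'}\ge1-\frac{w^2}{aa'} .
\]
By the definition of $F^*$, it follows that $\Delta\ll\eta+w^2/L^2\ll w^2/L^2$. With~\eqref{eq:Delta}, this gives $X\ll Lw(\ln q)/\ell$. Now~\eqref{eq:w} yields~\eqref{eq:X}.

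\medskip
\emph{Step 6: The height.}
For a heavy degree $d$, let $x_d$ be the smaller of $2q^d$ and the weight of the main items of degree $d$. Then $k_d\le x_d/d+T$. Put $\chi_d=\ln(R/d)/(d\ln q)$, so that
\[
H_d\le x_d\chi_d\ln q+O(T\ell).
\]
By~\eqref{eq:dlow}, we always have $\chi_d\le1+O(\ln\ell/\ell)$, and $\chi_d\le1-\ln\ell/(3\ell)$ if $q^d\ge L/\sqrt\ell$. By~\eqref{eq:X}, one of the following two cases holds along a subsequence.

\emph{Case 1: $U-U_1=o(L)$.} Set aside the degree of a type that attains $U_1$. By~\eqref{eq:light} and the bounds above, the remaining degrees have $\sum H_d=o(L\ln q)$. Then~\eqref{eq:close} contradicts~\eqref{eq:target}.

\emph{Case 2: $U\le L+o(L\ln\ell/\ell)$.} The heavy degrees with $q^d<L/\sqrt\ell$ have $\sum x_d\le4L/\sqrt\ell$. Hence, by~\eqref{eq:liouville} and~\eqref{eq:light},
\[
\frac{-\ln\eta}{\ln q}\le U\Bigl(1-\frac{\ln\ell}{3\ell}\Bigr)+O\Bigl(\frac{L\ln\ell}{\ell^{3/2}}+T\ell^2\Bigr)\le L\Bigl(1-\frac{\ln\ell}{4\ell}\Bigr).
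\]
This also contradicts~\eqref{eq:target}, and the proposition is proved.\qed

\appendix
\section{Proof of Proposition~\ref{prop:sharp}}

Let $S$ be large, and let $\delta=c/\ln^2S$ for a small absolute constant $c>0$. Call a prime number $k\in[S,2S]$ \emph{bad} if some type $(d,r)\ne(k,1)$ satisfies
\[
\Bigl|\frac d{\ln(1+1/r)}-\frac k{\ln2}\Bigr|\le\delta .
\]
This forces $r\ge2$ and $d<k$. To count bad primes, note that non-integral fractions with distinct prime denominators in $[S,2S]$ are at least $1/(4S^2)$ apart.

For a given $r\le S^{2/3}$ we have $|d/k-\log_2(1+1/r)|\le\delta/(rS)$, which allows $O(1+\delta S/r)$ primes $k$. For $r>S^{2/3}$ we use $1/\ln(1+1/r)=r+1/2+O(1/r)$ and $d\ll S/r$. These show that $d(2r+1)/k$ lies within $3\delta/S$ of $2/\ln2$, which allows $O(1+\delta S)$ primes $k$ for all such $r$ together. So there are $O(S^{2/3}+\delta S\ln S)$ bad primes. If $c$ is small enough, some prime $k\in[S,2S]$ is not bad.

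Let $m$ be $\lfloor k/2\rfloor$ plus the total weight of the items of density above $(\ln2)/k$. The critical type is then $(k,1)$, and $L=k$. Reducing degrees modulo $k$ shows that the misplaced items of any $s\in\calM_m$ weigh at least $\lfloor k/2\rfloor$ in total. Since $k$ is not bad, each of them costs $\gg\delta/S^2$ per unit of weight. Hence $\beta(s)\gg\delta/S\gg1/(\Lambda\ln^2\Lambda)$, and~\eqref{eq:benefit} completes the proof.\qed

\end{document}
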